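# Exact and uniform strong deflection formulas for wormholes

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain an exact form for the deflection angle of light near a critical impact parameter of a static, spherically symmetric wormhole. It is a finite sum of universal integrals plus a regular term, and all its coefficients are jointly analytic in the impact parameter and the parameters of the metric. The wormhole need not be symmetric, and its photon spheres may be degenerate to any order or about to merge. When a photon sphere merges with an antiphoton sphere, or with a symmetric throat, the whole singular part is one complete elliptic integral. For the throat merger, a single explicit function gives the relativistic images on both sides of the critical curve. It connects the exponential and power-law image sequences, with a relative error $O(n^{-2})$ for the $n$th image, uniformly through the transition.

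## 1. Introduction

Light passing close to a photon sphere winds many times before it escapes, and forms a sequence of relativistic images. Bozza [1] and Tsukamoto [2] showed that the deflection angle diverges logarithmically in this limit. Shaikh, Banerjee, Paul and Sarkar [3] extended the analysis to reflection-symmetric wormholes. They found the logarithmic and constant terms in five situations. A returning ray may be bent by a photon sphere (**a1**), by the throat (**a2**), or after crossing a photon sphere and an antiphoton sphere (**a3**). A ray from the other side may be bent by a photon sphere (**b1**) or by the throat (**b2**).

Higher-order terms at an ordinary photon sphere are known [4,5,6], and degenerate photon spheres have recently received much attention. Igata, Sasaki and Tsukamoto [7] derived the leading power and the constant at a cubic maximum or inflection of the potential, leaving higher orders open. For a quartic maximum at a symmetric throat, Tsukamoto [8] found numerically that the inner and outer coefficients have ratio $\sqrt2$ and that the constants appear to agree. Liu, Zhao and Wu [9] studied an additional logarithm at quartic orbits. Lobo, Mesquita and Dias da Silva [10] gave the exponent for higher orders.

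These general expansions hold for a fixed geometry. They are not uniform in the metric, since the coefficients in [3] diverge as a photon sphere approaches the throat. Ref. [10] lists as open directions a uniform approximation joining the logarithmic and power-law regimes, and the splitting of degenerate orbits in asymmetric and multithroat geometries. A different crossover, for nearly symmetric thin shells, is studied in [11].

Our purpose is to replace these separate limits by one exact formula, Eq. (6). We then work out the following situations.

- **c.** The geometry is fixed. We give convergent series on both sides of a photon sphere that is ordinary (**c1**) or degenerate to any order (**c2**).
- **d.** The geometry varies through a merger. A photon sphere meets an antiphoton sphere (**d1**), three such spheres meet without any symmetry (**d2**), or photon spheres meet a symmetric throat (**d3**).

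The main tool is a normal form for families of differentials. It is a version of the theorem of Kostov and Lando [12,13] (see also [14]), and we include a direct proof. Obtaining uniform asymptotics from a polynomial normal form is an idea of Chester, Friedman and Ursell [15]. The general shape of the series in case **c** is familiar from singularity theory [16]. To our knowledge, the exact lensing formula, its forms in case **d**, and the uniform image law are new.

Section 2 states the assumptions and Section 3 derives the exact formula. Section 4 treats mergers, Section 5 contains examples, and Section 6 deals with observables. Two appendices contain the technical proofs.

## 2. Wormholes and the deflection angle of light

Consider a family of asymptotically flat metrics

$$ds^2=-A\,dt^2+B\,dx^2+C\,(d\theta^2+\sin^2\theta\,d\phi^2),\qquad -\infty<x<\infty, \tag{1}$$

where $A,B,C>0$ depend on $x$ and on finitely many parameters $\lambda$. An equatorial ray with impact parameter $b$ obeys

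$$\Big(\frac{dx}{d\phi}\Big)^2=F(x,\mu)\equiv\frac CB\Big(\frac{C}{Ab^2}-1\Big),\qquad \mu=(b,\lambda). \tag{2}$$

The observer is at $x=+\infty$. Let $I=\int|dx|/\sqrt F$ be the total angle swept by the ray. As in [3], we put $\alpha=I-\pi$ for both returning and transmitted rays.

Fix $\mu_0=(b_c,\lambda_0)$. Moving inwards from the observer, list the zeros $x_1>x_2>\cdots$ of $F(\cdot,\mu_0)$, with orders $k_1,k_2,\dots$. Stop at the first zero of odd order, if there is one, since $F<0$ just beyond it. A zero of order two is an ordinary photon sphere, and a higher order means a degenerate one. We make two assumptions.

1. The list is finite, and the metric is real analytic in $(x,\lambda)$ near each $(x_i,\lambda_0)$.
2. On the path outside any fixed neighbourhoods of the $x_i$, the function $F/(1+x^4)$ is piecewise continuous in $x$ and bounded away from zero at $\mu_0$. It extends to a bounded holomorphic function of $\mu$ in a complex neighbourhood of $\mu_0$ that does not depend on $x$.

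The second assumption ensures that this part of the path contributes an analytic function of $\mu$ to $I$. Thin shells away from the $x_i$ are allowed.

We measure the distance from the critical curve by

$$\delta=b_c^2/b^2-1,$$

so that $\delta<0$ outside it and $\delta>0$ inside. The complete elliptic integral is $K(m)=\int_0^{\pi/2}(1-m\sin^2t)^{-1/2}dt$.

## 3. The exact strong deflection formula

Consider one zero, of order $k\ge2$. Appendix A shows that near it there is an increasing coordinate $y(x,\mu)$, analytic in both arguments, in which the orbit equation is exactly

$$|d\phi|=\frac{q(y)\,|dy|}{\sqrt{P(y)}},\qquad P(y)=y^k+\sum_{j=0}^{k-2}a_j(\mu)\,y^j . \tag{3}$$

Here

$$q=\begin{cases}\rho(\mu)>0,&k=2,\\ 1,&k\text{ odd},\\ 1+\rho(\mu)\,y^{k/2-1},&k\ge4\text{ even}.\end{cases} \tag{4}$$

The functions $a_j$ and $\rho$ are analytic, and $a_j(\mu_0)=0$. We set $\rho=0$ for odd $k$. The Appendix also shows how to compute their Taylor coefficients recursively.

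If $P$ has real roots, let $y_*$ be the largest. Define the turning and crossing integrals

$$\begin{aligned}
S&=\lim_{Y\to\infty}\Big[\int_{y_*}^{Y}\frac{q\,dy}{\sqrt P}-\rho\log Y\Big],\\
T&=\lim_{Y\to\infty}\Big[\int_{-Y}^{Y}\frac{q\,dy}{\sqrt P}-\big(1-(-1)^{k/2}\big)\rho\log Y\Big].
\end{aligned} \tag{5}$$

The second is used when $P$ has no real root, so that $k$ is even. The limits exist because $q/\sqrt P=\rho/y+O(y^{-3/2})$ as $y\to+\infty$, and similarly as $y\to-\infty$. These integrals depend on the metric only through $a_j$ and $\rho$.

Choose a small fixed interval around each $x_i$. For $\mu$ near $\mu_0$, the zeros of $F$ in this interval correspond to the real roots of $P_i$. If there are none, the ray crosses the interval. Its contribution differs from $T_i$ by two tails on which $|y|$ is bounded away from zero. Since all complex roots of $P_i$ are close to zero, these tails are analytic in $\mu$.

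If $P_i$ has a real root, the ray turns at the largest one. Each of its two legs then contributes $S_i$ minus an analytic tail.

A zero with $k=1$ moves analytically with $\mu$, and the substitution $x=x_i(\mu)+t^2$ shows that its contribution is analytic. In that case we put $P_i=y$ and $S_i=0$.

Adding the pieces, we obtain for all $\mu$ in a neighbourhood of $\mu_0$

$$\boxed{\;\alpha+\pi=\begin{cases}\displaystyle 2\sum_{i<j}T_i+2S_j+R_j(\mu),&\text{if $P_j$ is the first polynomial with a real root},\\[2mm] \displaystyle\sum_iT_i+R_{\rm tr}(\mu),&\text{if no $P_i$ has a real root}.\end{cases}\;} \tag{6}$$

The first line describes returning rays and the second transmitted ones. The functions $R_j$ and $R_{\rm tr}$ are analytic in a full neighbourhood of $\mu_0$, and there is no error term. We exclude only rays for which $y_*$ is a multiple root, since these spiral onto a circular orbit. Placing the source or the observer at a finite radius, away from the $x_i$ and outside the turning region, changes only the regular terms.

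### 3.1 Case c1: Ordinary photon spheres

Fix the metric. For $k=2$ the integrals are elementary, with $2S=T=\rho\log(4/|a_0|)$. By Eq. (A.2), $a_0/\delta$ is analytic and positive. Each of the five cases of [3] therefore has the exact form

$$\alpha=-\bar a(\delta)\log|\delta|+\bar b(\delta), \tag{7}$$

where $\bar a$ and $\bar b$ are convergent power series. The formulas of [3] are their constant terms. Explicitly, $\bar a=\rho$ in cases **a1**, **a2** and **b2**, and $\bar a=2\rho$ in cases **a3** and **b1**.

### 3.2 Case c2: Degenerate photon spheres

For a fixed metric with one critical sphere, of any order $k\ge2$, the singular coefficients can be written out. We have

$$|d\phi|=\frac{w\,|dx|}{\sqrt{W+\delta}},\qquad W=1-\frac{b_c^2A}{C},\qquad w=\frac{b_c\sqrt{AB}}{C}.$$

Define an increasing local coordinate by $W=\xi^k$, expand $w\,dx=\sum_jw_j\xi^jd\xi$, and put $\nu_j=(j+1)/k$. Let $H$ be the angle swept between the observer and the turning point if $\delta<0$, or between the observer and $\xi=0$ if $\delta>0$.

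With $t=\xi^k$, the $j$th term requires the following integral for $|\delta|<t_1$:

$$\int_{\max(0,-\delta)}^{t_1}\frac{t^{\nu-1}dt}{\sqrt{t+\delta}}=\chi\,\mathrm B(\nu,\tfrac12-\nu)\,|\delta|^{\nu-\frac12}+\sum_{n\ge0}\binom{-1/2}{n}\frac{\delta^n\,t_1^{\nu-n-\frac12}}{\nu-n-\frac12}. \tag{8}$$

Here $\mathrm B$ is the beta function, $\chi=1$ for $\delta>0$, and $\chi=\sin\pi\nu$ for $\delta<0$. For $0<\nu<\frac12$, Eq. (8) follows by integrating to infinity and expanding the tail binomially. It extends to all $\nu>0$ by analytic continuation.

At $\nu=n+\frac12$ two poles cancel. For either sign of $\delta$ they leave

$$\binom{-1/2}{n}\delta^n\Big[\log\frac{t_1}{|\delta|}+\psi(n+1)-\psi(n+\tfrac12)\Big],$$

where $\psi$ is the digamma function.

Choose $t_1$ so small that $\sum|w_j|2^jt_1^{j/k}<\infty$. Every $\nu_j$ that is not a half-integer is at least $1/(2k)$ away from the half-integers. The beta functions and the inverse denominators in (8) are therefore bounded, and the sum over $j$ converges absolutely. The result is

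$$H=\frac1k{\sum_j}'w_j\,\chi_j\,\mathrm B(\nu_j,\tfrac12-\nu_j)\,|\delta|^{\nu_j-\frac12}-L(\delta)\log|\delta|+H_R(\delta). \tag{9}$$

The prime omits half-integer $\nu_j$. The analytic function $H_R$ is the same for both signs of $\delta$. For odd $k$ we have $L=0$, and for even $k$

$$L(\delta)=\frac1k\sum_{n\ge0}\binom{-1/2}{n}\,w_{k(n+1/2)-1}\,\delta^n. \tag{10}$$

If $L(0)=0$, then $H_R(0)$ is the Hadamard finite part of the integral at $\delta=0$.

An outer ray has $I=2H$. For inner rays there are two possibilities.

- **Even $k$.** The ray is transmitted and $I=H+\widetilde H$, where $\widetilde H$ belongs to the other side and has $w_j\to(-1)^jw_j$. For $k\ge4$, the ratio of the inner to the outer leading coefficient is $1/\sin(\pi/k)$.
- **Odd $k$.** The ray continues to $\xi=-\delta^{1/k}$. This adds $(-1)^jw_j\mathrm B(\nu_j,\frac12)\delta^{\nu_j-1/2}/k$ to the $j$th term, so $I=2H$ with $\chi_j=1+(-1)^j\cos\pi\nu_j$. The leading ratio is $\cot(\pi/2k)$.

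At a symmetric throat $\widetilde H=H$, so the inner and outer logarithmic and regular parts agree to all orders. For $k=4$ this gives the two relations found numerically in [8], and for $k=3$ we recover the ratio $\sqrt3$ of [7]. The logarithm at a quartic orbit [9] is the term $L(0)=w_1/4$.

## 4. Strong lensing when photon spheres merge

The coefficients in (7) blow up at a merger, whereas those in (6) remain analytic. In this section $F(\cdot,\mu_0)$ has just one listed zero.

### 4.1 Cases d1 and d2: Mergers without symmetry

A photon sphere and an antiphoton sphere merge at a zero with $k=3$. Then $q=1$ and $P=y^3+a_1y+a_0$. The substitution $y-y_*=\sqrt{P'(y_*)}\tan^2(t/2)$ in (5) gives

$$\alpha=\frac{4}{P'(y_*)^{1/4}}\,K\!\left(\frac12-\frac{3y_*}{4\sqrt{P'(y_*)}}\right)+R(b,\lambda)-\pi. \tag{11}$$

This one expression holds before, at and after the merger, on both sides of the critical curve. For $P=y^3-1$ and $P=y^3+1$, its first term equals the constants $4.8573$ and $8.4131$ of [7].

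When two photon spheres and an antiphoton sphere merge, $k=4$. Equation (6) holds with

$$P=y^4+a_2y^2+a_1y+a_0,\qquad q=1+\rho y,$$

and $S$ and $T$ are elliptic integrals. The ray is transmitted precisely when $P$ has no real root. Thus four analytic functions describe the singular part of the deflection for every analytic splitting of a quartic orbit, symmetric or not.

### 4.2 Case d3: Merger at a symmetric throat

For a symmetric wormhole we use a Morris–Thorne type coordinate $r\ge r_{th}$, as in [3]. The functions $A$, $C$ and $\bar B=1/B$ are analytic at $r_{th}$, with $\bar B_{th}=0$ and $\bar B'_{th}>0$. Any analytic metric that is even in $x$ takes this form with $r-r_{th}=x^2$.

Let $C/A$ have a nondegenerate local minimum at $r_m$, and consider a family parametrized by $\lambda=r_m-r_{th}$. For $\lambda>0$ there are photon spheres outside the throat, and we have cases **a1** and **b1**. For $\lambda<0$ the point $r_m$ exists only in the analytic continuation, and we have cases **a2** and **b2**.

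We assume that at $\lambda=0$ the minimum of $C/A$ is attained only at the throat. From now on $\delta$ is defined using $b_c(\lambda)^2=\min_{r\ge r_{th}}C/A$.

For returning and transmitted rays alike, $I=2\int_{r_*}^\infty dr/\sqrt F$. Here $r_*$ is the largest zero of $F=\bar BC\,(C/Ab^2-1)$, and it equals $r_{th}$ for a transmitted ray. At the merger this $F$ has a triple zero, so (11) applies.

The cubic $P$ now has the analytic root $y_{th}=y(r_{th},\mu)$. Put

$$y-y_{th}=4z^2,\qquad \sigma=-\tfrac38y_{th},\qquad \sigma^2+\epsilon=\tfrac1{16}P'(y_{th}). \tag{12}$$

Then $P=64z^2[(z^2-\sigma)^2+\epsilon]$, and we obtain the exact formula

$$\alpha=J(\sigma,\Delta)+R-\pi,\qquad J=2\int_{z_*}^\infty\frac{dz}{\sqrt{(z^2-\sigma)^2+\epsilon}}. \tag{13}$$

The functions $\sigma$, $\epsilon$ and $R$ are analytic in $(b,\lambda)$. The quantity $\Delta=\epsilon+\min(\sigma,0)^2$ is the minimum of the radicand over real $z$. The lower limit $z_*$ is its largest real zero, or $0$ if there is none.

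For $\Delta<0$, put $\gamma=\sqrt{-\epsilon}$ and $z^2=\sigma+\gamma+u^2$. The integral becomes

$$J=2\int_0^\infty\frac{du}{\sqrt{(u^2+\sigma+\gamma)(u^2+2\gamma)}}.$$

For $\Delta>0$, use (11) with $y_*=y_{th}$. The two results can be written as

$$\begin{aligned}
J(\sigma,\Delta)&=\sqrt{\frac2\gamma}\;K\Big(\frac{\gamma-\sigma}{2\gamma}\Big),\quad \gamma=\sqrt{|\Delta|+\min(\sigma,0)^2},&&\Delta<0,\\
J(\sigma,\Delta)&=J(-\sigma/2,-\Delta/4),&&\Delta>0.
\end{aligned} \tag{14}$$

The second line expresses transmission in terms of reflection on the opposite side of the transition.

The limiting forms of $K$ give, as $\Delta\to0$ with $\sigma\ne0$,

$$J=\bar a\log\frac{64\sigma^2}{|\Delta|}+o(1),\qquad \bar a=\begin{cases}1/(2\sqrt\sigma),&\sigma>0,\ \Delta<0,\\ 1/\sqrt\sigma,&\sigma>0,\ \Delta>0,\\ 1/\sqrt{2|\sigma|},&\sigma<0.\end{cases} \tag{15}$$

### 4.3 The uniform formula in terms of the metric

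It remains to identify the leading values of $\sigma$ and $\Delta$. Let $D=C''/C-A''/A$.

Equation (3) reads $Fy'^2=P(y)$. At the merger $F\simeq\frac12\bar B'CD\,(r-r_{th})^3$, so $y'(r_{th})=\frac12\bar B'CD$. Differentiating at the throat gives, for all nearby $\mu$,

$$P'(y_{th})=y'(r_{th})\,\bar B'_{th}C_{th}\Big(\frac{C_{th}}{A_{th}b^2}-1\Big).$$

Now $\Delta$ vanishes at $b=b_c(\lambda)$ and has a Lipschitz gradient in $(b,\lambda)$, while $b_c(\lambda)$ is Lipschitz. Using (12), we find

$$\Delta=c(\lambda)\,\delta+O(\delta^2),\qquad c(\lambda)=c_0+O(\lambda),\qquad c_0=\frac{(\bar B'C)^2D}{32}\bigg|_{r_{th},\,\lambda=0}. \tag{16}$$

Let $\sigma_c$ be the value of $\sigma$ at $b_c(\lambda)$. For $\lambda>0$ the double zero of $F$ lies outside the throat, so $\sigma_c>0$. For $\lambda<0$ it is at the throat and the third zero is below it, so $\sigma_c<0$. Comparing (15) with the local coefficients $\bar a$ of [2,3] gives, exactly,

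$$\sigma_c=\begin{cases}\frac18\,\bar BCD\,\big|_{r_m},&\lambda\ge0,\\[1mm] -\frac18\,\bar B'C\,(C'/C-A'/A)\,\big|_{r_{th}},&\lambda\le0.\end{cases} \tag{17}$$

In particular $\sigma_c/\lambda$ has a positive limit at $\lambda=0$.

Put $\ell=|\sigma_c|+|c_0\delta|^{1/2}$ and $\Lambda=\log(2\ell^2/|c_0\delta|)$. Appendix B estimates the effect of replacing $(\sigma,\Delta)$ by $(\sigma_c,c_0\delta)$ in (13). We obtain, uniformly for small $|\lambda|$ and $|\delta|$,

$$\boxed{\;\alpha=J(\sigma_c,c_0\delta)+d+O\big(|\delta|\,\Lambda\,\ell^{-3/2}\big),\qquad d=\bar b-\bar a\log\frac{64\sigma_c^2}{c_0}.\;} \tag{18}$$

Here $\bar a$ and $\bar b$ are the constants in $\alpha=-\bar a\log|\delta|+\bar b+o(1)$ on the side considered. (In case **a1**, Ref. [3] expands in $b/b_c-1$, so $\bar a\log2$ must be added to its $\bar b$.) At $\lambda=0$, $d$ is defined by its finite limit $R(\mu_0)-\pi$.

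The error is $O(\delta\log|\delta|)$ for fixed $\lambda\neq0$, and is $O(|\delta|^{1/4})$ uniformly in $\lambda$. Equation (18) needs only the two constants already computed in [3] and the local number $c_0$.

## 5. Examples

### 5.1 The Ellis–Bronnikov wormhole

Here $A=B=1$ and $C=x^2+r_{th}^2$. Thus $k=2$, $\xi=x/\sqrt C$ and $w\,dx=d\xi/\sqrt{1-\xi^2}$. Equation (10) gives

$$\bar a(\delta)=2L=\sum_n\binom{-1/2}{n}^2(-\delta)^n=\frac2\pi K(-\delta).$$

This is the full coefficient of $-\log|\delta|$ in the known outer solution $I=2K(1+\delta)$.

### 5.2 Wormholes with an exponential redshift function

Take $A=e^{-2M/r}$, $\bar B=1-r_{th}/r$ and $C=r^2$. Reference [3] studies $r_{th}=2M$, and the merger is at $r_{th}=M$. We find $c_0=1/16$ and

$$\sigma_c=\tfrac14(1-r_{th}/M)\quad(r_{th}\le M),\qquad \sigma_c=-\tfrac14(1-M/r_{th})\quad(r_{th}\ge M).$$

At the merger put $M/r=1-x^2$. Then $W=x^4+\frac23x^6+\cdots$ and $w\,dx=2e^{x^2}dx$, so $w_0=2$ and $w_2=1$. Equation (9) gives

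$$\alpha=\chi\Big[\mathrm B(\tfrac14,\tfrac14)|\delta|^{-1/4}+\tfrac12\mathrm B(\tfrac34,-\tfrac14)|\delta|^{1/4}\Big]+d+O(|\delta|^{3/4}),$$

with $\chi=1$ inside and $\chi=1/\sqrt2$ outside. The coefficients of $|b/b_c-1|^{-1/4}$ are $6.2363$ and $4.4098$. The numerical estimates in [8] are $6.2452$ and $4.4097$.

### 5.3 The Simpson–Visser wormhole

This geometry [17] has $A=1-2M/r$, $\bar B=A\,(1-a^2/r^2)$ and $C=r^2$, with $a>2M$. The merger is at $a=3M$. We find $c_0=1/12$ and

$$\sigma_c=\tfrac14\Big(1-\frac{a^2}{9M^2}\Big)\quad(a\le3M),\qquad \sigma_c=-\tfrac12\Big(1-\frac{3M}a\Big)\quad(a\ge3M).$$

With these values, (18) is the uniform approximation asked for in [10]. At $a=3M$ the outer coefficient of $(b/b_c-1)^{-1/4}$ is $24^{1/4}K(\frac12)=4.1037$, in agreement with [8].

## 6. Observables in gravitational lensing

We continue with case **d3**, for a distant source and observer. The images solve $\alpha(b)=\alpha_n\equiv2\pi n+\alpha_0$, where $\alpha_0\in[-\pi,\pi]$ is fixed by the source direction. Their angular radii are $\theta=\theta_\infty(1+\delta)^{-1/2}$, where $\theta_\infty$ is the radius of the critical curve. Put $N=\alpha_n-d$, using the $d$ of the relevant side.

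The equation $J=N$ can be solved parametrically. For an outer ray, let $m=(\gamma-\sigma)/2\gamma$. Equation (14) gives $\gamma=2K(m)^2/N^2$ and $\sigma=(1-2m)\gamma$. Hence $|\Delta|=N^{-4}\mathcal F(\sigma N^2)$, where

$$\tau=2(1-2m)K(m)^2,\qquad \mathcal F(\tau)=\begin{cases}4K(m)^4,&m\le\frac12,\\ 16\,m(1-m)K(m)^4,&\frac12\le m<1.\end{cases} \tag{19}$$

This defines $\mathcal F$ on the whole real line, because $J$ decreases strictly from $\infty$ to $0$ as $|\Delta|$ grows. The second line of (14) then gives the inner solution.

Appendix B shows that there are constants $n_0,\lambda_*,\delta_*>0$ with the following property. For all $n\ge n_0$ and $|\lambda|\le\lambda_*$, the lens equation has exactly one outer solution $\delta_n$ and one inner solution $\delta_{-n}$ with $|\delta|<\delta_*$. They are

$$\boxed{\;\delta_n=-\frac{\mathcal F(\sigma_cN^2)}{c_0N^4}\big[1+O(N^{-2})\big],\qquad \delta_{-n}=\frac{4\,\mathcal F(-\sigma_cN^2/2)}{c_0N^4}\big[1+O(N^{-2})\big].\;} \tag{20}$$

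The errors are relative and uniform in $\lambda$, even when the offsets are exponentially small. The magnifications are proportional to $\theta\,|d\theta/d\alpha|$. They follow, with the same relative error, by differentiating the leading terms of (20) with respect to $N$.

The limiting forms of $\mathcal F$ are

$$\mathcal F(0)=4K(\tfrac12)^4\simeq47.27,\qquad \mathcal F(\tau)\sim64\tau^2\times\begin{cases}e^{-2\sqrt\tau},&\tau\to+\infty,\\ e^{-\sqrt{2|\tau|}},&\tau\to-\infty.\end{cases} \tag{21}$$

The exponential sequences of [3] therefore emerge only for $N\gg|\sigma_c|^{-1/2}$. Images with $1\ll N\ll|\sigma_c|^{-1/2}$ have offsets proportional to $N^{-4}$ and magnifications proportional to $N^{-5}$.

The logarithmic formula predicts $|\delta_{\pm n}|=(64\sigma_c^2/c_0)e^{-N/\bar a}$. For fixed large $n$ this tends to zero at the merger, while the true offset does not.

Reference [3] proposed the near symmetry of the inner and outer images as a signature of a throat. In the limit $n\to\infty$ with $\tau=\sigma_cN^2$ fixed, (20) gives

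$$\frac{\delta_{-n}}{|\delta_n|}\to\frac{4\,\mathcal F(-\tau/2)}{\mathcal F(\tau)}. \tag{22}$$

This ratio tends to $1$ as $\tau\to-\infty$, equals $4$ at $\tau=0$, and grows as $e^{\sqrt\tau}$ as $\tau\to+\infty$. Near the merger, even a throat that is the only photon sphere produces strongly asymmetric images until $N$ is well above $|\sigma_c|^{-1/2}$.

## 7. Summary and conclusions

Equation (6) gives the strong deflection of light exactly, for any finite number of critical spheres of any order, and remains valid as they split or merge. Its main consequences are as follows.

- For a fixed geometry, the known logarithmic and power laws are the first terms of the convergent series (7) and (9).
- At the merger of a photon sphere with an antiphoton sphere or a symmetric throat, the singular part is the single elliptic integral (11).
- At a symmetric throat, (18) and (20) give the deflection and the images uniformly through the transition.

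The exact formulas require analyticity near the critical spheres. We have not computed the size of their neighbourhood of validity or the constants in the error bounds, so the accuracy for the first image of a given model needs a separate check. Explicit image laws for cases **d1** and **d2**, and an extension to rotating wormholes, are natural next steps.

## Appendix A. Proof of the normal form

Place the zero at $x=0$, take $\mu_0=0$, and let $p=k/2-1$. We must solve $F\,(q(y)\,y')^2=P(y)$.

**The critical metric.** For $x>0$, write $F(x,0)^{-1/2}=x^{-k/2}\sum h_nx^n$ with $h_0>0$. If $k=2$, take $\rho_0=h_0$ and $y=x\exp\sum_{n\ge1}h_nx^n/(nh_0)$.

If $k\ge3$, a primitive of $F^{-1/2}$ is $-x^{-p}G(x)/p+\rho_0\log x$. Here $G$ is analytic, $G(0)=h_0$, and $\rho_0$ equals $h_p$ for even $k$ and zero for odd $k$. Equate this primitive to $-y^{-p}/p+\rho_0\log y$ with $y=xu$. The condition becomes

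$$u^{-p}-p\rho_0x^p\log u=G(x).$$

The implicit function theorem gives an analytic solution with $u(0)=h_0^{-1/p}$.

In either case we rename $y$ as $x$. Then $F(x,0)=x^k/q_0(x)^2$, where $q_0$ is (4) with $\rho=\rho_0$.

**Nearby metrics.** Choose $s>0$ so that $F$ and $1/q_0$ are holomorphic for $|x|<2s$ and small complex $\mu$. Let $\mathcal A$ be the Banach algebra of power series with norm $\|g\|=\sum|g_n|s^n$. Let $\mathcal A_1$ be the space of series $v$ with norm $\|v\|+\|v'\|<\infty$, subject to $v_{k/2}=0$ when $k$ is even.

Set $y=x+v/q_0$ with $v\in\mathcal A_1$, and define

$$\Psi(v,a,\rho;\mu)=F\,(q(y)\,y')^2-P(y)\in\mathcal A.$$

The variable $\rho$ is omitted for odd $k$. This map is polynomial in $(v,a,\rho)$ and holomorphic in $\mu$, and it vanishes at $(0,0,\rho_0;0)$.

At that point the variation of $q(y)y'$ is $\dot v'+\dot\rho\,x^p$, where a dot denotes a variation. The derivative of $\Psi$ with respect to $(v,a,\rho)$ is therefore

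$$\dot\Psi=\frac{x^{k-1}}{q_0}\Big[\sum_n(2n-k)\,\dot v_n\,x^n+2\dot\rho\,x^{k/2}\Big]-\sum_{j=0}^{k-2}\dot a_j\,x^j. \tag{A.1}$$

Given $\dot\Psi\in\mathcal A$, its terms of degree at most $k-2$ determine the $\dot a_j$. The remaining terms, multiplied by $q_0/x^{k-1}$, determine the bracket. Its coefficient of $x^{k/2}$ gives $\dot\rho$, and the others give $\dot v_n$ after division by $2n-k$. Since $(n+1)/|2n-k|$ is bounded for $2n\neq k$, the map (A.1) has a bounded inverse.

The holomorphic implicit function theorem in Banach spaces now yields $v(\mu)$, $a_j(\mu)$ and $\rho(\mu)$. By uniqueness they are real for real $\mu$. Since $y'$ is close to $1$ on $|x|\le s$, the function $y$ is a coordinate. This proves (3).

Each order in $\mu$ is found by inverting the same operator (A.1). At first order,

$$\partial_\mu a_j(0)=\text{the coefficient of }x^j\text{ in }q_0^2\,\partial_\mu F(x,0). \tag{A.2}$$

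## Appendix B. Details of the estimates for case d3

We write $f\lesssim g$ for $|f|\le\text{const}\cdot g$, and $f\asymp g$ when positive quantities are bounded by constant multiples of each other. All constants are independent of $\lambda$, $\delta$ and $n$.

**Bounds on $J$.** Let $\mathcal D=-\Delta\,\partial_\Delta$, $\ell=|\sigma|+|\Delta|^{1/2}$ and $\Lambda=\log(2\ell^2/|\Delta|)$. We claim that

$$J\asymp\Lambda\ell^{-1/2},\quad \mathcal DJ\asymp\ell^{-1/2},\quad \partial_\sigma J,\ \partial_\sigma\mathcal DJ\lesssim\Lambda\ell^{-3/2},\quad \mathcal D^2J\lesssim|\Delta|\Lambda\ell^{-5/2}. \tag{B.1}$$

Because $J(t^2\sigma,t^4\Delta)=J(\sigma,\Delta)/t$, it suffices to check these on $\ell=1$.

For $\Delta\ne0$, all the derivatives shown are continuous, also at $\sigma=0$. The integral over $u$ preceding (14) shows that $\mathcal DJ>0$ for $\Delta<0$, and (14) extends this to $\Delta>0$. Compactness then gives (B.1) away from $\Delta=0$.

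Near $\Delta=0$, apply (7) to the integral (13) itself, whose radicand has only double real zeros when $\Delta=0$ and $\sigma\neq0$. For each choice of the signs of $\sigma$ and $\Delta$,

$$J=|\sigma|^{-1/2}\big[-f(\eta)\log|\eta|+g(\eta)\big],\qquad\eta=\Delta/\sigma^2, \tag{B.2}$$

with $f,g$ analytic and $f(0)>0$. Differentiating (B.2) gives (B.1) in this region too.

For $\sigma\neq0$, and with $\bar a$ as in (15), we also have

$$\sigma\,(\bar a-\mathcal DJ)\lesssim|\Delta|\Lambda\ell^{-3/2}. \tag{B.3}$$

For small $|\eta|$ this follows from (B.2). Otherwise the left side is $O(|\sigma|^{1/2})$ and the right side is comparable to $\ell^{1/2}$.

**The deflection angle.** Let $R_c$ be the value of $R$ at $b_c(\lambda)$. We have

$$\sigma-\sigma_c=O(\delta),\qquad R-R_c=O(\delta),\qquad \Delta=c\,\delta\,(1+O(\delta)).$$

Since $|\delta|\lesssim\ell^2$, the quantities $\ell$ and $\Lambda$ change only by bounded factors between $(\sigma,\Delta)$ and $(\sigma_c,c_0\delta)$. The mean value theorem and (B.1) give

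$$\alpha=J(\sigma_c,c\delta)+R_c-\pi+O(|\delta|\Lambda\ell^{-3/2}). \tag{B.4}$$

At $\lambda=0$ this is already (18).

For $\lambda\neq0$, let $\delta\to0$ and use (15). This yields $\bar b=R_c-\pi+\bar a\log(64\sigma_c^2/c)$. Hence $d=R_c-\pi+\bar a\log(c_0/c)$, which equals $R(\mu_0)-\pi+O(|\lambda|^{1/2})$.

The main terms of (B.4) and (18) differ by

$$\int_{c_0}^{c}\big[\bar a-\mathcal DJ(\sigma_c,t\delta)\big]\frac{dt}t .$$

As $c-c_0=O(\sigma_c)$, the bound (B.3) proves (18). The uniform bound on its error follows from $|\delta|\Lambda\ell^{-3/2}\asymp|\delta|^{1/4}\Lambda e^{-3\Lambda/4}$.

**The images.** Differentiate (13), noting that $\delta\,\partial_\delta\Delta/\Delta=1+O(\delta)$ and $\log(\Delta/c_0\delta)=O(\ell)$. The bounds (B.1) give

$$-\delta\,\frac{d\alpha}{d\delta}=\mathcal DJ(\sigma_c,c_0\delta)\big[1+O(|\delta|\Lambda/\ell)\big]. \tag{B.5}$$

Since $|\delta|\Lambda/\ell\lesssim|\delta|^{1/2}$, the angle $\alpha$ decreases strictly with $|\delta|$ on each side for $0<|\delta|\le\delta_*$, with $\delta_*$ independent of $\lambda$. It diverges at $\delta=0$ and is uniformly bounded at $|\delta|=\delta_*$. This proves existence and uniqueness for $n\ge n_0$.

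Let $\delta^0$ solve $J(\sigma_c,c_0\delta^0)=N$. By (B.1), $\delta^0\lesssim N^{-4}$. For $\delta/\delta^0\in[\frac12,2]$, the slope of $J$ with respect to $\log|\delta|$ has size $\ell^{-1/2}$. Equation (18) and the intermediate value theorem then place the true solution at

$$\log(\delta/\delta^0)\lesssim|\delta^0|\Lambda/\ell\asymp N^{-2}\Lambda^3e^{-\Lambda}\lesssim N^{-2}.$$

Here we used $N\asymp\Lambda\ell^{-1/2}$ and $|\delta^0|\asymp\ell^2e^{-\Lambda}$. This proves (20).

Finally, (B.5) and $\mathcal D^2J\lesssim\mathcal DJ$ give $d\delta/d\alpha=(d\delta^0/dN)[1+O(N^{-2})]$, which is the statement about magnifications.
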